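\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\M}{\mathfrak M}
\newcommand{\m}{\mathfrak m}
\newcommand{\tm}{\tilde{\mathfrak m}}
\newcommand{\tX}{\tilde X}
\newcommand{\td}{\tilde d}
\newcommand{\tf}{\tilde f}
\newcommand{\tg}{\tilde g}
\newcommand{\eps}{\varepsilon}
\newcommand{\Mflat}{\mathscr M_{\mathrm{flat}}}
\newcommand{\RCD}{\mathrm{RCD}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem*{PropApp}{Proposition}
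\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem*{Question}{Question}
\numberwithin{equation}{section}
\newcommand{\proofpart}[2]{\par\medskip\noindent\textbf{Part #1: #2.}\ }

\begin{document}

\title[Lifts, souls and Albanese maps]{Lifts, souls and Albanese maps of compact $\RCD(0,N)$-structures: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mondino and Navarro proved that $\RCD(0,N)$-structures on a fixed compact space converge exactly when their lifts to the universal cover converge equivariantly, and that the soul and the Albanese orbifold depend continuously on the structure. We give short proofs of both theorems, in which curvature enters only through the existence and the splitting of the universal cover. We then recover their examples of moduli spaces with non-trivial rational homotopy, now for tori of every dimension at least five, and show that the two remaining cases of their statement are false.
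\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The universal cover of a closed manifold with non-negative Ricci curvature is the product of a compact factor and a Euclidean space \cite{CG}. Tuschmann and Wiemeler \cite{TW} followed the two factors as the metric varies, and so detected topology in the moduli space of such metrics. Mondino and Navarro \cite{MN} carried this programme over to $\RCD(0,N)$ spaces. There the convergence is only of measured Gromov--Hausdorff (mGH) type, and most of the work goes into the following question.

\begin{Question}
When $\RCD(0,N)$-structures on a compact space converge, do their universal covers converge, and do the two factors converge separately?
\end{Question}

The answer given in \cite{MN} is positive. Our purpose is to reach it by a shorter and more elementary route. We describe the objects in Sections \ref{s:moduli} and \ref{s:maps}, state the results in Section \ref{s:main}, and compare the proofs with earlier work in Section \ref{s:earlier}.

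\subsection{Moduli spaces of $\RCD(0,N)$-structures}\label{s:moduli}

Let $N\in[1,\infty)$ and let $X$ be a compact topological space. An \emph{$\RCD(0,N)$-structure} on $X$ consists of a distance $d$ inducing the topology and a finite Borel measure $\m$ of full support, such that $(X,d,\m)$ is an $\RCD(0,N)$ space. Such a distance is geodesic. The \emph{moduli space} $\M_{0,N}(X)$ is the set of these structures up to measure-preserving isometry, with the (metrizable) mGH topology. We always assume that it is non-empty.

\subsection{Lifts, souls and Albanese orbifolds}\label{s:maps}

Our starting point is a theorem of Mondino and Wei, which rests on Gigli's splitting theorem.

\begin{Theorem}[{\cite[Theorems 1.1 and 1.3]{MW}}]\label{t:MW}
The space $X$ has a universal cover $p\colon\tX\to X$, that is, a connected regular cover which maps continuously over $X$ to every other cover. The lift $(\tX,\td,\tm)$ of any $\RCD(0,N)$-structure on $X$ is isomorphic to a product $(S,\bar d,\bar\m)\times\R^k$, where $S$ is a compact $\RCD(0,N-k)$ space and $\R^k$ carries the Euclidean distance and the Lebesgue measure.
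\end{Theorem}

Here $S$ is a point if $N-k<1$. We write $G=\overline\pi_1(X)$ for the deck group of $p$. It acts on the factor $\R^k$ through a crystallographic group $\Gamma$, and $k$ and the affine conjugacy class of $\Gamma$ depend only on $X$ (Section \ref{s:split}). Let $\Mflat(A(X))$ be the set of isometry classes of the flat orbifolds $\R^k/\Gamma$ in this class, with the GH topology. Let $\mathfrak{RCD}(0,N-k)$ be the set of isomorphism classes of compact $\RCD(0,N-k)$ spaces of full support, with the mGH topology. The \emph{Albanese map} and the \emph{soul map} are
\[
\mathcal A[X,d,\m]=[\R^k/\Gamma],\qquad \mathcal S[X,d,\m]=[S,\bar d,\bar\m].
\]

\subsection{Main results}\label{s:main}

The first two statements are Theorems A and B of \cite{MN}, in full generality. The notions of convergence are recalled in Section \ref{s:conv}.

\begin{thmintro}\label{A}
For $n\in\N\cup\{\infty\}$, let $\mathcal X_n=(X,d_n,\m_n,*_n)$ be a pointed $\RCD(0,N)$-structure on $X$, choose any $\tilde*_n\in p^{-1}(*_n)$, and let $\tilde{\mathcal X}_n=(\tX,\td_n,\tm_n,\tilde*_n)$ be the lift. The following are equivalent:
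\begin{enumerate}
\item $\mathcal X_n\to\mathcal X_\infty$ in the pointed mGH topology;
\item $\tilde{\mathcal X}_n\to\tilde{\mathcal X}_\infty$ in the equivariant pointed mGH topology.
\end{enumerate}
\end{thmintro}

\begin{thmintro}\label{B}
The maps $\mathcal A\colon\M_{0,N}(X)\to\Mflat(A(X))$ and $\mathcal S\colon\M_{0,N}(X)\to\mathfrak{RCD}(0,N-k)$ are continuous.
\end{thmintro}

The application concerns products with a closed flat manifold $Y$. We write $\Mflat(Y)$ for its moduli space of flat metrics, with the GH topology.

\begin{thmintro}\label{C}
Suppose that $\overline\pi_1(X)$ is trivial, and let $Y$ be a closed flat manifold of dimension $k$. Then $\M_{0,N+k}(X\times Y)$ retracts onto $\Mflat(Y)$. If $Y$ is a torus and $k\ge5$, then $\pi_j(\M_{0,N+k}(X\times Y))\otimes\Q\neq0$ for some $j\in\{2,\dots,5\}$.
\end{thmintro}

The retraction is also from \cite{MN}. Theorem C of that paper asserts the non-vanishing of some higher rational homotopy group for tori with $k\geq4$, $k\neq8,9,10$, and for $Y=\mathbb S^1\times\mathbb K^2$, where $\mathbb K^2$ is the Klein bottle. The dimensions $8,9,10$ can now be included, thanks to known results on $\GL_k(\Z)$. We do not recover the cases $Y=T^4$ and $Y=\mathbb S^1\times\mathbb K^2$, because they are false when $X$ is a point; this is proved in the Appendix. The error lies in computations of $\Mflat(Y)$ quoted in \cite{MN}, and does not affect Theorems \ref{A} and \ref{B}.

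\subsection{Earlier work and the present proofs}\label{s:earlier}

The proofs in \cite{MN} are the only earlier ones we know of. There, Theorem \ref{A} is obtained by bounding the systoles uniformly, using $\delta$-covers and a theorem of Sormani and Wei \cite[Theorem 3.4]{SW}. The approximations are then lifted by a theorem of Reviron \cite[Theorem 16]{Rev}. The limit measure is identified by means of the Bishop--Gromov inequality, weak compactness and the stability of the $\RCD$ condition. Theorem \ref{B} needs a separate diameter bound for the souls, an almost-splitting of the lifted maps, a second identification of a limit measure, and a two-parameter family of shrunk metrics.

We use none of these results. The simplifications are as follows.
\begin{itemize}
\item We pull the universal cover back along the approximation itself. One short claim then shows that the induced endomorphism of $G$ is onto and that the lifted map almost preserves distances. Only the systole of the limit is used.
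\item Summing test functions over fibres transfers convergence of measures in both directions, by a single identity.
\item For Theorem \ref{B} we follow only the Euclidean part of the distance between two points. Its convergence gives the diameter bound, the convergence of the souls with their measures, and the convergence of the orbifolds.
\end{itemize}

Several ideas are borrowed. That a GH approximation induces a surjection of deck groups goes back to Gromov and to \cite{SW}. Upgrading it to an isomorphism by the Hopf property is the idea of \cite{MN}. A distortion bound of the form \eqref{e:linear} is in \cite{Rev}; see also \cite{PW}. The argument with lines in Lemma \ref{l:split} is that of \cite{CG}, and taking limits along Euclidean slices is done in \cite{MN}. The retraction in Theorem \ref{C} follows \cite{TW,MN}.

Section \ref{s:prelim} fixes notation and checks that $\mathcal A$ and $\mathcal S$ are well defined. Section \ref{s:proofs} contains the proofs.

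\section{Preliminaries}\label{s:prelim}

\subsection{Lifted distances and measures}

Let $d$ be a geodesic distance inducing the topology of $X$. The lifted length distance $\td$ is proper and geodesic. The group $G$ is countable, acts freely and properly by isometries, and
\begin{equation}\label{e:quot}
d(px,py)=\min_{\gamma\in G}\td(x,\gamma y).
\end{equation}
The \emph{systole} $\sys(d)=\inf\{\td(x,\gamma x):x\in\tX,\ \gamma\ne1\}$ lies in $(0,\infty]$, because $X$ is compact. Two points of one fibre at distance less than $\sys(d)$ coincide. Moreover, by \eqref{e:quot} and the triangle inequality, $\td(x,y)\le\sys(d)/2$ implies $\td(x,y)=d(px,py)$.

The lift of a finite measure $\m$ is given, for Borel functions $u\ge0$, by
\begin{equation}\label{e:unfold}
\int_{\tX}u\,d\tm=\int_X Pu\,d\m,\qquad Pu(z)=\sum_{x\in p^{-1}(z)}u(x).
\end{equation}
The operator $P$ maps $C_c(\tX)$ onto $C(X)$. Indeed, if $w\in C_c(\tX)$ satisfies $Pw>0$, then $v=P\bigl(w\cdot(v/Pw)\circ p\bigr)$ for every $v\in C(X)$. Finally, a finite Borel partition of $X$ into subsets of evenly covered open sets gives a Borel section $\tau\colon X\to\tX$ of $p$.

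\subsection{Splittings and topological invariants}\label{s:split}

Products carry the $\ell^2$ distance.

\begin{Lemma}\label{l:split}
Let $Z$ be a pseudometric space and $S$ a bounded metric space. Every distance-preserving map $\Psi\colon Z\times\R^k\to S\times\R^k$ has the form $\Psi(z,t)=(h(z),At)$, where $h$ preserves distances and $A\in\Iso(\R^k)$.
\end{Lemma}

\begin{proof}
A line in $S\times\R^k$ projects to a minimizing geodesic $\R\to S$ of constant speed, and the speed is zero since $S$ is bounded. Hence $\Psi(z,t)=(h(z),A_zt)$. Each $A_z$ is a distance-preserving self-map of $\R^k$, so it is an isometry. For all $z,w,t,u$,
\[
d_Z(z,w)^2-d_S(hz,hw)^2=|A_zt-A_wu|^2-|t-u|^2 .
\]
The choice $u=t$ shows that the left side is non-negative, and the choice $u=A_w^{-1}A_zt$ shows that it is non-positive. So it vanishes, and $u=t$ gives $A_z=A_w$.
\end{proof}

In the situation of Theorem \ref{t:MW}, the group $G$ therefore acts on each factor. Since $S$ is compact, the action on $\R^k$ is proper and cocompact. Its kernel $K$ is thus finite, and its image $\Gamma$ is crystallographic. By Bieberbach's theorems \cite[Chapter I]{Ch}, $\Gamma$ contains $\Z^k$ with finite index, and every isomorphism between crystallographic groups is conjugation by an affine map. We draw three consequences.

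First, a finite normal subgroup of $\Gamma$ has a non-empty $\Gamma$-invariant affine subspace as its fixed set. By cocompactness this subspace is $\R^k$. So $K$ is the largest finite normal subgroup of $G$. Hence $\Gamma\cong G/K$, the integer $k$, and the affine class of $\Gamma$ depend only on $X$.

Second, an isomorphism of structures lifts to an isomorphism of their lifts that normalizes $G$. By Lemma \ref{l:split} this lift is a product $(h,A)$, whatever splittings are chosen. Then $h$ is an isomorphism of souls and $A$ conjugates the two crystallographic groups. Thus $\mathcal S$ and $\mathcal A$ are well defined.

Third, $G$ is \emph{Hopfian}: every surjective endomorphism $\phi$ is injective. Indeed, the ascending chain condition on subgroups holds for finite groups and for $\Z^k$, and passes to extensions. So $\ker\phi^j=\ker\phi^{j+1}$ for some $j$. As $\phi^j$ is onto, this gives $\ker\phi=1$.

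\subsection{Notions of convergence}\label{s:conv}

The \emph{distortion} of a map $f$ is $\sup|d'(fx,fy)-d(x,y)|$. An \emph{$\eps$-approximation} between pointed compact spaces is a pair $(f,g)$ of pointed Borel maps in opposite directions, each of distortion at most $\eps$, such that $gf$ and $fg$ move points by at most $\eps$.

Pointed mGH convergence $\mathcal X_n\to\mathcal X_\infty$ means that there are $\eps_n$-approximations $(f_n,g_n)$, with $\eps_n\to0$, such that $f_{n*}\m_n\to\m_\infty$ weakly. Equivalently, one may give only Borel maps $f_n$ with vanishing distortion and asymptotically dense image, since an approximate inverse can be chosen with finitely many values \cite[Chapter 27]{Vil}. An unpointed convergent sequence becomes a pointed one for a suitable choice of base points.

In a pointed proper space, write $\bar B(R)$ for the closed ball about the base point, and $A^\delta$ for the open $\delta$-neighbourhood of $A$. Let $d^R_{\mathcal P}(\mu,\nu)$ be the infimum of all $\delta>0$ such that
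\[
\mu(A)\le\nu(A^\delta)+\delta\quad\text{and}\quad\nu(A)\le\mu(A^\delta)+\delta\qquad\text{for all closed }A\subset\bar B(R).
\]
As usual, Radon measures $\mu_n$ converge to $\mu$ \emph{vaguely}, that is, against $C_c$, if and only if $d_{\mathcal P}^R(\mu_n,\mu)\to0$ for every $R$.

\begin{Definition}[\cite{MN}]\label{d:eq}
An \emph{equivariant pointed $\eps$-isometry} from $(\tX,\td,\tm,x_0)$ to $(\tX,\td',\tm',x_0')$ consists of Borel maps $\tf,\tg\colon\tX\to\tX$ and of $\phi\in\Aut(G)$ such that, for all $x,y\in\tX$ and $\gamma\in G$:
\begin{enumerate}
\item[(i)] $\tf x_0=x_0'$ and $\tg x_0'=x_0$;
\item[(ii)] $\tf\gamma=\phi(\gamma)\tf$ and $\tg\gamma=\phi^{-1}(\gamma)\tg$;
\item[(iii)] $|\td'(\tf x,\tf y)-\td(x,y)|\le\eps$ if $\td(x,y)\le1/\eps$, and $|\td(\tg x,\tg y)-\td'(x,y)|\le\eps$ if $\td'(x,y)\le1/\eps$;
\item[(iv)] $\td(\tg\tf x,x)\le\eps$ and $\td'(\tf\tg x,x)\le\eps$;
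\item[(v)] $d_{\mathcal P}^{1/\eps}(\tf_*\tm,\tm')\le\eps$ and $d_{\mathcal P}^{1/\eps}(\tg_*\tm',\tm)\le\eps$.
\end{enumerate}
Equivariant pointed mGH convergence $\tilde{\mathcal X}_n\to\tilde{\mathcal X}_\infty$ means that, for each $\eps>0$, such a triple from $\tilde{\mathcal X}_n$ to $\tilde{\mathcal X}_\infty$ exists for all large $n$.
\end{Definition}

We call $(\tf_n,\tg_n,\phi_n)$ an \emph{approximating sequence} if, for large $n$, it satisfies (i)--(iv) from $\tilde{\mathcal X}_n$ to $\tilde{\mathcal X}_\infty$ with parameters $\eps_n\to0$. By (ii), its maps descend to $f_n=p\tf_n\tau$ and $g_n=p\tg_n\tau$, which are pointed Borel maps of $X$. By (iv) and the second half of (iii),
\begin{equation}\label{e:rev}
\td_\infty(\tf_nx,\tf_ny)\le1/\eps_n\quad\Longrightarrow\quad\td_n(x,y)\le\td_\infty(\tf_nx,\tf_ny)+3\eps_n .
\end{equation}

\section{Proofs of the main results}\label{s:proofs}

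\subsection{Proof of Theorem \ref{A}}

We first lift a single approximation.

\begin{Proposition}\label{p:lift}
Let $d,d'$ be geodesic distances inducing the topology of $X$, and let $x_0,x_0'\in\tX$. Suppose that $0<8r\le\sys(d')$ and $0<\eps\le r/8$. Every $\eps$-approximation $(f,g)$ from $(X,d,px_0)$ to $(X,d',px_0')$ has Borel lifts $\tf,\tg$ which, together with some $\phi\in\Aut(G)$, satisfy {\rm(i)}, {\rm(ii)} and {\rm(iv)}. Moreover,
\begin{equation}\label{e:linear}
|\td'(\tf x,\tf y)-\td(x,y)|\le\eps\bigl(3+2\td(x,y)/r\bigr)\qquad(x,y\in\tX),
\end{equation}
and the same holds for $\tg$ with $d$ and $d'$ exchanged.
\end{Proposition}

\begin{proof}
\proofpart{I}{The lift of $f$}
Let $E=\{(z,y)\in X\times\tX: f(z)=p(y)\}$. Given $e=(z,y)\in E$ and $w\in B_d(z,r)$, there is exactly one point $y_w$ over $f(w)$ with $\td'(y,y_w)<2r$. Put $s_e(w)=(w,y_w)$.

If $s_e$ and $s_{e'}$ agree at one point, then at any other point of their common domain their values are less than $8r$ apart in one fibre, and so they agree there too. Hence the sets $s_e(V)$, with $V\subset B_d(z,r)$ open, form the basis of a topology on $E$. In this topology $E\to X$ is a covering, whose sheets over $B_d(z,r)$ are the images of the $s_e$ with $e$ over $z$. Acting on the second coordinate, $G$ acts on $E$ by deck transformations, simply transitively on fibres.

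By universality there is a continuous map $\Phi=(p,\tf)\colon\tX\to E$. After composing with an element of $G$, we have $\tf x_0=x_0'$. Two continuous maps $\tX\to E$ over $X$ that agree at one point are equal. So $\Phi\gamma=\phi(\gamma)\Phi$ for a unique $\phi(\gamma)\in G$, and $\phi$ is a homomorphism.

On the connected set $B_{\td}(x,r)$ we have $\Phi=s_{\Phi(x)}\circ p$. There $\tf$ is thus $f\circ p$ followed by a local inverse of $p$, so $\tf$ is Borel. Also
\begin{equation}\label{e:up}
\td(x,y)<r\quad\Longrightarrow\quad\td'(\tf x,\tf y)=d'(fpx,fpy)\le\td(x,y)+\eps .
\end{equation}

\proofpart{II}{$\phi$ is an automorphism}
We claim that
\begin{equation}\label{e:claim}
\td'(\tf x,\gamma\tf y)<r-\eps\quad\Longrightarrow\quad\gamma=\phi(\eta)\text{ for some $\eta$ with }\td(x,\eta y)=d(px,py).
\end{equation}
Indeed, the hypothesis gives $d(px,py)<r$. Choose $\eta$ by \eqref{e:quot}. By \eqref{e:up}, the points $\phi(\eta)\tf y$ and $\gamma\tf y$ are less than $3r$ apart, so they coincide.

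Let $U$ be the open $2\eps$-neighbourhood of $\tf(\tX)$ for $\td'$. It is $\phi(G)$-invariant, and its $G$-translates cover $\tX$ because $f(X)$ is $\eps$-dense. If $\gamma U$ meets $U$, then $\gamma\in\phi(G)$ by \eqref{e:claim}, and so $\gamma U=U$. Since $\tX$ is connected, $U=\tX$. Now every $\gamma U$ meets $U$, so $\phi$ is onto. By the Hopf property, $\phi$ is an automorphism. Taking $\gamma=1$ in \eqref{e:claim} therefore gives
\begin{equation}\label{e:down}
\td'(\tf x,\tf y)<r-\eps\quad\Longrightarrow\quad\td(x,y)=d(px,py).
\end{equation}

\proofpart{III}{The lift of $g$ and the estimate}
Since $\phi$ is bijective, $\tf$ maps the fibre over $gpy$ bijectively onto the fibre over $fgpy$. Define $\tg y$ as the unique point over $gpy$ with $\td'(\tf\tg y,y)\le\eps$. Uniqueness gives (i) and (ii). The map $\tg$ is Borel, because it equals $\gamma\tau gp$ on the Borel set $\{y:\td'(\tf\gamma\tau gpy,y)\le\eps\}$. Applying \eqref{e:down} to the pair $\tg\tf x,\,x$ completes (iv).

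If $\td'(x,y)\le r/2$, then \eqref{e:down} applies to the pair $\tg x,\tg y$, and gives $\td(\tg x,\tg y)\le\td'(x,y)+\eps$. So both $\tf$ and $\tg$ increase distances not exceeding $r/2$ by at most $\eps$. Subdividing a geodesic, we see that they increase any distance $\ell$ by at most $\eps(1+2\ell/r)$.

It remains to bound the decrease. Let $\ell=\td(x,y)$ and $\ell'=\td'(\tf x,\tf y)$, and suppose that $\ell'\le\ell$. Then
\[
\ell\le\td(\tg\tf x,\tg\tf y)+2\eps\le\ell'+\eps(3+2\ell/r).
\]
This proves \eqref{e:linear}, and the argument for $\tg$ is symmetric.
\end{proof}

In the next two lemmas $(\tf_n,\tg_n,\phi_n)$ is any approximating sequence. The first one passes to quotients, and will be used again for the Albanese map. We say that $G$-invariant pseudodistances $\rho_n$ on $\tX$, $n\in\N\cup\{\infty\}$, are \emph{asymptotically preserved} if, for every $R$,
\[
\sup_{\td_n(x,y)\le R}\bigl|\rho_\infty(\tf_nx,\tf_ny)-\rho_n(x,y)\bigr|\longrightarrow0 .
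\]

\begin{Lemma}\label{l:descent}
Suppose that the $\rho_n$ are asymptotically preserved, and that $\rho_n\le\td_n\le\rho_n+C$ for all $n\in\N\cup\{\infty\}$. Then, uniformly in $x,y\in\tX$,
\[
\inf_{\gamma\in G}\rho_\infty(\tf_nx,\gamma\tf_ny)-\inf_{\gamma\in G}\rho_n(x,\gamma y)\longrightarrow0 .
\]
\end{Lemma}

\begin{proof}
By (ii), the first infimum equals $\inf_\gamma\rho_\infty(\tf_nx,\tf_n\gamma y)$. Let $D=\diam(X,d_\infty)+1$. For large $n$, both infima are less than $D$, by \eqref{e:quot} and \eqref{e:rev}. If $\rho_n(x,\gamma y)\le D$ or $\rho_\infty(\tf_nx,\tf_n\gamma y)\le D$, then $\td_n(x,\gamma y)\le D+C+1$, again by \eqref{e:rev}. So both infima may be restricted to the $\gamma$ satisfying this last inequality, and the hypothesis applies.
\end{proof}

\begin{Lemma}\label{l:meas}
The following are equivalent:
\begin{enumerate}
\item[(a)] $f_{n*}\m_n\to\m_\infty$ weakly;
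\item[(b)] $\tf_{n*}\tm_n\to\tm_\infty$ vaguely;
\item[(c)] $d_{\mathcal P}^R(\tf_{n*}\tm_n,\tm_\infty)\to0$ and $d_{\mathcal P}^R(\tg_{n*}\tm_\infty,\tm_n)\to0$ for every $R$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The map $\tf_n$ is a bijection from each fibre onto a fibre, so $P(u\circ\tf_n)=(Pu)\circ f_n$. By \eqref{e:unfold}, for $u\in C_c(\tX)$,
\[
\int u\,d(\tf_{n*}\tm_n)-\int u\,d\tm_\infty=\int Pu\,d(f_{n*}\m_n)-\int Pu\,d\m_\infty .
\]
Since $P$ maps onto $C(X)$, (a) and (b) are equivalent.

Statement (b) is equivalent to the first half of (c), and we deduce the second half from it. Fix $R$ and $\delta\in(0,1)$. Take $n$ so large that $\eps_n\le\min\{\delta/4,1/R\}$ and $d_{\mathcal P}^{R+1}(\tf_{n*}\tm_n,\tm_\infty)<\delta$. Given a closed set $A\subset\bar B_n(R)$, let $F\subset\bar B_\infty(R+1)$ be the closed $\eps_n$-neighbourhood of $\tf_n(A)$. By (iii) and (iv), the set $F$ contains $\tg_n^{-1}(A)$, while $\tg_n(F^\delta)$ and $\tf_n^{-1}(F^\delta)$ lie in $A^{2\delta}$. Hence
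\begin{align*}
\tm_n(A)&\le\tf_{n*}\tm_n(F)\le\tm_\infty(F^\delta)+\delta\le\tg_{n*}\tm_\infty(A^{2\delta})+\delta,\\
\tg_{n*}\tm_\infty(A)&\le\tm_\infty(F)\le\tf_{n*}\tm_n(F^\delta)+\delta\le\tm_n(A^{2\delta})+\delta.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Statement (2) says exactly that some approximating sequence satisfies (c).

Assume (1), and take $\eps_n$-approximations $(f_n,g_n)$ satisfying (a). Apply Proposition \ref{p:lift} for large $n$, with $d=d_n$, $d'=d_\infty$ and $r=\min\{1,\sys(d_\infty)/8\}$. By \eqref{e:linear}, the lifts form an approximating sequence with parameters $\eps_n^{1/3}$. Lemma \ref{l:meas} gives (c).

Assume (2). By Lemma \ref{l:descent} with $\rho_n=\td_n$, and by \eqref{e:quot}, the distortion of $f_n$ tends to zero. By (iv), $g_nf_n$ and $f_ng_n$ move points by at most $\eps_n$, so the distortion of $g_n$ tends to zero as well. Lemma \ref{l:meas} gives (a).
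\end{proof}

\subsection{Proof of Theorem \ref{B}}

Let $(X,d_n,\m_n)\to(X,d_\infty,\m_\infty)$ in the mGH topology, and choose base points that make the convergence pointed. Theorem \ref{A} gives an approximating sequence satisfying (b). Identify the $n$-th lift with $(S_n,\bar d_n,\bar\m_n)\times\R^k$, in such a way that $\tilde*_n$ has Euclidean coordinate $0$. For $x=(z,t)$ and $y=(w,u)$, put
\[
\sigma_n(x,y)=\bar d_n(z,w),\qquad e_n(x,y)=|t-u| .
\]
These pseudodistances are $G$-invariant by Lemma \ref{l:split}, and $\td_n^2=\sigma_n^2+e_n^2$.

\begin{Lemma}\label{l:parts}
Both $e_n$ and $\sigma_n$ are asymptotically preserved.
\end{Lemma}

\begin{proof}
As $\td_n$ is asymptotically preserved, it is enough to treat $e_n$. Let $x_n=(z_n^0,t_n)$ and $y_n=(z_n^1,t_n+u_n)$ be at bounded distance. It suffices to find a subsequence along which $e_\infty(\tf_nx_n,\tf_ny_n)-|u_n|\to0$.

We may assume that $u_n\to u$ and $\bar d_n(z_n^0,z_n^1)\to\ell$. Let $Z=\{0,1\}$, with the two points at pseudodistance $\ell$, and define
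\[
\Psi_n\colon Z\times\R^k\to S_\infty\times\R^k,\qquad \Psi_n(i,t)=T_n\tf_n(z_n^i,t_n+t).
\]
Here $T_n$ is the translation of the Euclidean factor for which $\Psi_n(0,0)\in S_\infty\times\{0\}$. The distortion of $\Psi_n$ on each bounded set tends to zero, and $S_\infty$ is compact. By the Arzel\`a--Ascoli diagonal argument, a subsequence converges locally uniformly to a distance-preserving map. By Lemma \ref{l:split}, the limit is $(i,t)\mapsto(h(i),At)$ with $A\in\Iso(\R^k)$. Hence $e_\infty(\tf_nx_n,\tf_ny_n)\to|Au-A0|=|u|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
If $\diam S_n\ge\diam S_\infty+1$, then the geodesic space $S_n\times\{0\}$ contains a pair with $\td_n=\sigma_n=\diam S_\infty+1$. Lemma \ref{l:parts} rules this out for large $n$. So $C=\sup_{n\le\infty}\diam S_n$ is finite.

\proofpart{I}{The Albanese map}
Let $[x]_n\in\R^k/\Gamma_n$ be the class of the Euclidean coordinate of $x$. The distance from $[x]_n$ to $[y]_n$ is $\inf_\gamma e_n(x,\gamma y)$. By (iv), the pairs $([x]_n,[y]_\infty)$ with $\td_\infty(\tf_nx,y)\le\eps_n$ form a correspondence between $\R^k/\Gamma_n$ and $\R^k/\Gamma_\infty$. Since $e_n\le\td_n\le e_n+C$, Lemmas \ref{l:parts} and \ref{l:descent} show that its distortion tends to zero. Thus $\R^k/\Gamma_n\to\R^k/\Gamma_\infty$ in the GH topology.

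\proofpart{II}{The soul map}
Write $\tf_n=(a_n,b_n)$ in the splitting $S_\infty\times\R^k$, and define the Borel map $h_n\colon S_n\to S_\infty$ by $h_n(z)=a_n(z,0)$. By Lemma \ref{l:parts}, its distortion tends to zero. The same lemma, applied to the pairs $(z,t),(z,0)$ and $(z,t),\tilde*_n$, gives
\begin{equation}\label{e:soul}
\bar d_\infty\bigl(a_n(z,t),h_n(z)\bigr)\to0,\qquad|b_n(z,t)|-|t|\to0,
\end{equation}
uniformly for $z\in S_n$ and bounded $t$. Given $w\in S_\infty$, the point $(z,t)=\tg_n(w,0)$ satisfies $|t|\le C+1$ and $\bar d_\infty(a_n(z,t),w)\le\eps_n$, for large $n$. So the image of $h_n$ is asymptotically dense.

Finally, let $v\in C(S_\infty)$. Choose a continuous function $\chi$ on $[0,\infty)$, vanishing on $[1,\infty)$, with $\int_{\R^k}\chi(|t|)\,dt=1$. Put $u(w,t)=v(w)\chi(|t|)$. By \eqref{e:rev}, for large $n$ both $u\circ\tf_n$ and $(z,t)\mapsto v(h_nz)\chi(|t|)$ vanish outside $\bar B_n(C+2)$. By \eqref{e:soul}, their difference tends to zero uniformly. The masses $\tm_n(\bar B_n(C+2))\le\tf_{n*}\tm_n(\bar B_\infty(C+3))$ are bounded, by (b). Using (b) once more,
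\[
\int v\circ h_n\,d\bar\m_n=\int u\circ\tf_n\,d\tm_n+o(1)\longrightarrow\int u\,d\tm_\infty=\int v\,d\bar\m_\infty .
\]
Thus the souls converge in the mGH topology.
\end{proof}

\subsection{Proof of Theorem \ref{C}}

Proposition \ref{p:lift} also yields the following well-known fact.

\begin{Lemma}\label{l:flat}
If flat metrics $d_n$ on a closed manifold $Y$ converge in the GH topology to a flat metric $d_\infty$ on $Y$, then there are affine diffeomorphisms $(Y,d_n)\to(Y,d_\infty)$ whose bi-Lipschitz constants tend to $1$.
\end{Lemma}

\begin{proof}
Proposition \ref{p:lift} gives $\phi_n$-equivariant maps $\tf_n\colon\R^k\to\R^k$. By Bieberbach's theorem there are $\phi_n$-equivariant affine bijections $L_n$. The function $|\tf_n-L_n|$ is $G$-invariant and bounded on bounded sets, so it is bounded. Apply \eqref{e:linear} to the pair $0,\lambda t$, divide by $\lambda$, and let $\lambda\to\infty$. This gives $\bigl||L_nt-L_n0|-|t|\bigr|\le2\eps_n|t|/r$.
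\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Fix an $\RCD(0,N)$-structure $\mathcal X$ on $X$. For a flat metric $d$ on $Y$, the product $\mathcal X\times(Y,d,\mathrm{vol}_d)$ is an $\RCD(0,N+k)$ space \cite[Theorem 3.23]{EKS}. This defines a map $s\colon\Mflat(Y)\to\M_{0,N+k}(X\times Y)$. It is continuous, because the maps of Lemma \ref{l:flat} multiply volumes by constants tending to $1$.

Every cover of $X$, and hence of $X\times\R^k$, is trivial. So $X\times\R^k$ is the universal cover of $X\times Y$. The lift of the product structure is $\mathcal X\times\R^k$, with $\pi_1(Y)$ acting on the second factor. Hence the target of $\mathcal A$ is $\Mflat(Y)$, and $\mathcal A\circ s=\mathrm{id}$. By Theorem \ref{B}, $\mathcal A$ is a retraction, and so $s$ is split injective on homotopy groups.

By Lemma \ref{l:flat}, $\Mflat(T^k)$ is the quotient by $\GL_k(\Z)$ of the convex cone of positive definite quadratic forms on $\R^k$. The action is proper, so the rational cohomology of the quotient is that of $\GL_k(\Z)$. This group is generated by elements of finite order, and these have fixed points. By Armstrong's theorem \cite{Arm}, the quotient is simply connected (compare \cite[Proposition 5.5]{TW}). Finally, $H^5(\GL_k(\Z);\Q)\ne0$ for all $k\ge5$. This is \cite[Theorem 1.1(i)]{Br} with $g=5$; see there for the earlier work of Borel, Lee and Franke. The rational Hurewicz theorem gives $\pi_j(\Mflat(T^k))\otimes\Q\ne0$ for some $j\in\{2,\dots,5\}$.
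\end{proof}

\section*{Appendix: the cases $T^4$ and $\mathbb S^1\times\mathbb K^2$}

Nothing above depends on this appendix. It shows that these two cases of \cite[Theorem C]{MN} fail when $X$ is a point.

\begin{PropApp}
For $N\ge4$, all rational homotopy groups of $\M_{0,N}(T^4)$ vanish. For $N\ge3$, the space $\M_{0,N}(\mathbb S^1\times\mathbb K^2)$ is contractible.
\end{PropApp}

\begin{proof}
Let $Y$ be a closed flat $k$-manifold and $N\ge k$. For any $\RCD(0,N)$-structure on $Y$, the lift $S\times\R^k$ is homeomorphic to $\R^k$. By invariance of domain each slice $\{z\}\times\R^k$ is open, so the connected space $S$ is a point. The structure is therefore a flat metric with a constant multiple of its volume. By Lemma \ref{l:flat}, $\M_{0,N}(Y)$ is homeomorphic to $\Mflat(Y)\times(0,\infty)$.

\proofpart{I}{The torus $T^4$}
We saw that $\Mflat(T^4)$ is simply connected and has the rational cohomology of $\GL_4(\Z)$. It is known that $H^j(\GL_4(\Z);\Q)=0$ for all $j>0$; see \cite[Figure 1]{Br} and \cite{Hor}. The rational Hurewicz theorem gives the claim.

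\proofpart{II}{The manifold $\mathbb S^1\times\mathbb K^2$}
Every flat metric on this manifold is the quotient of $\R^2\times\R$ by the group generated by
\[
(v,t)\mapsto(v+\alpha,t),\qquad(v,t)\mapsto(v+\beta,-t),\qquad(v,t)\mapsto(v,t+h),
\]
where $(\alpha,\beta)$ is a basis of $\R^2$ and $h>0$. Its isometry class determines, and is determined by, the number $h$ and the pair of lattices $\Z\alpha+2\Z\beta\subset\Z\alpha+\Z\beta$ up to $\mathrm O(2)$. With Lemma \ref{l:flat}, this gives
\[
\Mflat(\mathbb S^1\times\mathbb K^2)\cong(0,\infty)\times\bigl(\mathrm O(2)\backslash\GL_2(\R)/\Delta\bigr)\cong(0,\infty)^2\times(\mathbb H^2/\Delta).
\]
Here $\Delta\subset\GL_2(\Z)$ is the subgroup of index $3$ consisting of the matrices with even lower left entry. Matrices of determinant $-1$ act on $\mathbb H^2$ antiholomorphically.

The group $\Delta$ contains the reflections $z\mapsto-\bar z$, $z\mapsto1-\bar z$ and $z\mapsto\bar z/(2\bar z-1)$. Their mirrors bound the triangle with vertices $0$, $\infty$, $(1+i)/2$, whose angles are $0,0,\pi/2$. Its area $\pi/2$ is three times the covolume $\pi/6$ of $\mathrm{PGL}_2(\Z)$. So the reflections generate $\Delta/\{\pm1\}$, and $\mathbb H^2/\Delta$ is this triangle, which is contractible.
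\end{proof}

The non-trivial groups claimed in \cite[Proposition 5.5]{TW} for $T^4$, and in \cite[Theorem 1.2]{Gar} for $\mathbb S^1\times\mathbb K^2$, are those obtained by dividing only by matrices of determinant $1$. Indeed, $H^3(\mathrm{SL}_4(\Z);\Q)=\Q$, and $\mathbb H^2/(\Delta\cap\mathrm{SL}_2(\Z))$ is a cylinder. Isometry classes require the full groups.

\end{document}
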